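\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bU}{{\mathbb U}}
\newcommand{\bX}{{\mathbb X}}
\newcommand{\bY}{{\mathbb Y}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\Flow}{\operatorname{Flow}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Flow categories from one filling lemma]{The stable $\infty$-category of flow categories from one filling lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
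We give a short proof of the theorem of Abouzaid and Blumberg that flow categories and flow bimodules form a stable $\infty$-category. The proof covers derived orbifolds, energy gradings, and framed or stably complex structures. Its only geometric step shows that all but one of the facets of a derived orbifold with corners can be prescribed. Compositions, units, cones, and their universal properties follow by an elimination argument. We also show by an example that horn filling can fail without an independence condition on stabilizations, which is absent from the original definitions and which we impose.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Floer theory produces moduli spaces whose boundaries are made of products of smaller moduli spaces. Cohen, Jones, and Segal \cite{CJS} organized such data into flow categories, and explained how a framed flow category determines a stable homotopy type. Abouzaid and Blumberg \cite{AB} then made flow categories the objects of a homotopy theory, in which Floer homotopy types appear as mapping spectra. To accommodate closed symplectic manifolds, they allow the moduli spaces to be derived orbifolds, compact only below each energy level. The purpose of this paper is to give a simpler proof of their main theorem, in that setting.

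\subsection{The main result}

Fix a monoid $\Gamma$ of energies, a multiplicative family of isotropy groups, and one of three tangential structures: none, a stable framing, or a stable complex structure. Flow categories with these data are the vertices of a semisimplicial set $\Flow$. Its edges are flow bimodules, and its higher simplices are coherent systems of bordisms. We prove the following form of \cite[Theorem 1.6]{AB}, with the conventions of Section~\ref{sec:conventions}.

\begin{thm}\label{thm:main}
The semisimplicial set $\Flow$ underlies a stable quasicategory. Thus there is a stable $\infty$-category having the structured flow categories as objects and the flow bimodules as morphisms. A bimodule is null-homotopic exactly when it is null-bordant.
\end{thm}

\subsection{Why is this proof shorter?}

The proof in \cite[\S\S5--7]{AB} has three stages. Inner horns are filled by gluing $L$-blocks. Units come from conic degenerations, which must be framed coherently, and from a modification of the proof of a theorem of Steimle. Stability comes from a study of the loop spaces of mapping spaces, together with explicit cones, null-homotopies, and long exact sequences. Each stage is then revisited with tangential structures.

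We use one geometric statement, Proposition~\ref{prop:fill}: given all but one of the facets of a derived orbifold, we can construct the last facet together with the interior. The key observation is that the last facet may have the form
\[
(\text{a point})\times(\text{an unknown moduli space}).
\]
A moduli space consisting of one point can therefore serve as a pivot in Gaussian elimination. Every extension problem needed for Theorem~\ref{thm:main} is solved by listing at most three kinds of pairs of unknowns. Units and cones are themselves solutions of such problems, so we never write down a diagonal bimodule, a degeneracy map, or a suspension functor, and we compute no mapping space.

Beyond standard differential topology and the basic theory of quasicategories, we use two published results, both stated below: Pardon's theorem on vector bundles over orbispaces, and Steimle's theorem on degeneracies. We use no result of \cite{AB}.

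\subsection{Which conventions are in force?}\label{sec:conventions}

We follow the definitions of \cite{AB}, with three stipulations that are not made there. Each supplies something that the original argument also needs.
\begin{enumerate}
\item \emph{Germs.} We remember a derived orbifold only near its zero locus. This excludes no flow category. Away from the zero locus nothing bounds the dimension or the isotropy, and such bounds are hypotheses of Pardon's theorem.
\item \emph{Energy.} Let $\widehat\Gamma$ be obtained from $\Gamma$ by inverting the elements of positive energy. We assume that $\Gamma$ embeds in $\widehat\Gamma$ and contains all its elements of sufficiently large energy. This is what makes the cone in \cite[\S7.4]{AB} graded by $\Gamma$. It holds for the main examples $\{0\}$ and $[0,\infty)$, and it holds for any $\Gamma$ after replacing it by the part of $\widehat\Gamma$ of non-negative energy.
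\item \emph{Independence.} Where two facets meet, the stabilizations from the corner to the two facets must occupy independent directions (Definition~\ref{def:system}). The argument of \cite[\S5.6]{AB} needs the obstruction bundles of a horn to inject into their colimit, which this condition guarantees. It cannot simply be dropped: without it, Example~\ref{ex:dependent} gives an inner horn with no filler, so that neither our semisimplicial set nor that of \cite{AB} would underlie a quasicategory. We make no claim about data that violate it.
\end{enumerate}

\subsection{Earlier work}

The definitions, and the idea of using Pardon's theorem to equalize dimensions before gluing, are due to Abouzaid and Blumberg. The closest later work is that of Hedenlund and Oldervoll \cite{HO}. They treat flow categories of compact manifolds, with far more general tangential structures than ours, using outer degeneracies, mapping cones, and the theory developed in \cite{Old}. Porcelli and Smith \cite{PS} work with bordism classes of bimodules of manifolds.

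Filling a horn by a cylinder on the union of its faces is familiar from bordism spectra \cite{Qui,LM}, and compatible collars are standard (see \cite{Lau}). Our elimination argument is modelled on algebraic Morse theory \cite{Koz,Sko}. Cancellation along a one-point moduli space appears for framed flow categories in \cite{JLS}. The passage from an equivalence to an idempotent is taken from the proof of \cite[Addendum 2.2]{Ste}; compare \cite{Har}. Independence is analogous to the additivity of Kuranishi atlases \cite{McD}.

\subsection{How is the paper organized?}

Sections~\ref{sec:systems} and \ref{sec:flow} contain the definitions. Section~\ref{sec:fill} contains all the geometry, and Section~\ref{sec:elim} the elimination argument. We construct units in Section~\ref{sec:units} and prove stability in Section~\ref{sec:stable}.

\section{Derived orbifolds and their corners}\label{sec:systems}

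This section describes the data carried by a single moduli space and its boundary strata.

\subsection{Stabilizations}

Orbifolds are smooth and effective. They may have corners, and isotropy groups act trivially on the directions normal to a corner. For a finite set $S$, an \emph{$S$-orbifold} $Y$ has its boundary divided into facets $\partial_iY$, for $i\in S$, so that a point of depth $k$ lies in exactly $k$ of them. Facets may be empty or disconnected. We write $\partial_\alpha Y=\bigcap_{i\in\alpha}\partial_iY$.

A \emph{derived orbifold} $\bY=(Y,E,s)$ consists of an orbifold, a vector bundle, and a continuous section with compact zero locus $Z$, considered as a germ along $Z$. The isotropy groups along $Z$ must belong to our fixed family, which contains the trivial group and is closed under products. A \emph{point} is a derived orbifold with $Y$ a single point and $E=0$. The \emph{stabilization} $\bY\langle N\rangle$ by a smooth bundle $N$ is the total space of $N$, with the pullback of $E\oplus N$ and the section $(y,n)\mapsto(s(y),n)$.

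\begin{defin}\label{def:system}
Let $\cA$ be a collection of subsets of $S$ which is closed under passing to supersets. An \emph{$\cA$-system} consists of derived $(S\setminus\alpha)$-orbifolds $\bY_\alpha$, for $\alpha\in\cA$, and isomorphisms
\begin{equation}\label{eq:stab}
\partial_{\beta\setminus\alpha}\bY_\alpha\cong\bY_\beta\langle N_{\alpha\beta}\rangle\qquad(\alpha\subset\beta),
\end{equation}
subject to two conditions.
\begin{enumerate}
\item \emph{Associativity.} For $\alpha\subset\beta\subset\gamma$, the bundle $N_{\alpha\beta}$ is identified over $\partial_{\gamma\setminus\beta}Y_\beta$ with the pullback of its restriction to $Y_\gamma$, in such a way that $N_{\alpha\gamma}=N_{\beta\gamma}\oplus N_{\alpha\beta}|_{Y_\gamma}$ and the isomorphism \eqref{eq:stab} for $(\alpha,\gamma)$ is the composite of the other two.
\item \emph{Independence.} Over $Y_\gamma$, let $\Pi_\beta$ be the projection of $E_\alpha$ onto $E_\beta$ along $N_{\alpha\beta}$. Then $\Pi_\beta\Pi_{\beta'}=\Pi_{\beta\cup\beta'}$ for all $\beta,\beta'$ between $\alpha$ and $\gamma$.
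\end{enumerate}
The system is \emph{full} if $\emptyset\in\cA$. It is an \emph{open box} with missing facet $F\in S$ if $\cA$ consists of all subsets other than $\emptyset$ and $\{F\}$.
\end{defin}

A product of systems is a system, since projections coming from different factors act on different summands.

\subsection{Tangential structures}

\begin{defin}\label{def:structure}
Let $A$ and $B$ be real vector spaces. A \emph{stable complex structure of type $(A,B)$} on a system consists of real bundles $W_\alpha$, complex bundles $I^\pm_\alpha$, and isomorphisms
\[
\phi_\alpha\colon TY_\alpha\oplus\bR^\alpha\oplus A\oplus I^-_\alpha\oplus W_\alpha\longrightarrow E_\alpha\oplus B\oplus I^+_\alpha\oplus W_\alpha
\]
over the zero loci $Z_\alpha$, together with associative decompositions over $Z_\beta$, for $\alpha\subset\beta$,
\[
W_\alpha=W_\beta\oplus W_{\alpha\beta},\qquad
I^\pm_\alpha=I^\pm_\beta\oplus J_{\alpha\beta},\qquad
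TY_\alpha=TY_\beta\oplus N_{\alpha\beta}\oplus\bR^{\beta\setminus\alpha}.
\]
The first two satisfy independence, and the last is given by inward normal vectors to the facets. We require that $\phi_\alpha$ restrict to $\phi_\beta\oplus\id$. A \emph{stable framing} is such a structure with $I^\pm_\alpha=0$.
\end{defin}

From now on, systems carry stable complex structures. For framings, set all complex bundles to zero. For the unstructured theory, ignore these data.

\section{Flow diagrams}\label{sec:flow}

In this section we define maps from a simplicial complex to $\Flow$. The grading monoid $\Gamma$ is commutative, and comes with an additive energy $\Gamma\to[0,\infty)$, which extends to $\widehat\Gamma\to\bR$. All sets lie in a fixed universe.

\subsection{Cells and arcs}

Let $K$ be a finite simplicial complex with totally ordered vertices. Suppose that each vertex $v$ has a set $\cP_v$ of \emph{objects}, and each object $p$ a pair $(V_p^+,V_p^-)$ of vector spaces. We regard the sets $\cP_v$ as disjoint. A \emph{cell}
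\[
c=(\sigma;p,r;\lambda)
\]
consists of a simplex $\sigma$ of $K$, objects $p$ and $r$ at its first and last vertices, and a \emph{label} $\lambda\in\widehat\Gamma$. Its \emph{type} is
\[
A_c=\bR\oplus V_r^+\oplus V_p^-,\qquad B_c=\bR^{\sigma\setminus\min\sigma}\oplus V_p^+\oplus V_r^-.
\]

An \emph{arc} of $c$ is a sequence of cells $c_i=(\sigma_i;q_{i-1},q_i;\lambda_i)$, for $1\le i\le k$, with $\sigma_i\subset\sigma$, $q_0=p$, $q_k=r$, and $\sum\lambda_i=\lambda$. We call the $c_i$ its \emph{factors}. The codimension of the arc is the number $k-1$ of breaks, plus the number of vertices of $\sigma$ omitted from every $\sigma_i$. A \emph{facet} is an arc of codimension one, so it either omits an inner vertex or breaks $c$ in two. Each break and each omitted vertex of an arc determines a facet of $c$. We call these the facets of the arc.

Structured systems on the factors of an arc have a product of type $(A_c,B_c)$. We compose the isomorphisms $\phi$ along the spaces $V^+_{q_i}$, for $0<i<k$, and add the identity of $\bR$ for each omitted vertex. We take direct sums of the bundles, adding the spaces $V^-_{q_i}$ to $W$. For $i<k$, the line in $A_{c_i}$ becomes the coordinate of $\bR^\alpha$ belonging to the break at $q_i$.

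\begin{defin}\label{def:flow}
A \emph{flow diagram} on $K$ consists of objects as above and, for each cell $c$, a full system of type $(A_c,B_c)$ indexed by the facets of $c$. Its top term is denoted $\bX(c)$. We require the following.
\begin{enumerate}
\item For $\alpha\neq\emptyset$, the subsystem on the supersets of $\alpha$ is the disjoint union, over the arcs with set of facets $\alpha$, of the products of the systems of their factors.
\item Each cell has only finitely many nonempty facets, and an arc having the same facet twice is empty.
\item If $\sigma$ is a vertex, then $\bX(c)$ is empty unless $\lambda\in\Gamma$.
\item The energies of the nonempty cells are bounded below. Only finitely many nonempty cells have a given source $p$ and energy below a given bound.
\end{enumerate}
\end{defin}

Here an arc is \emph{empty} if one of its factors is. Condition (4) is the properness of \cite{AB}. Condition (2) follows there from compactness, because a repeated facet gives a loop of energy zero, whose powers are corners of unbounded depth.

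Let $\Flow_n$ be the set of flow diagrams on $\Delta^n$, with face maps given by restriction. A flow diagram on $K$ is the same as a semisimplicial map $K\to\Flow$. The vertices of $\Flow$ are the \emph{flow categories}, and the edges are the \emph{flow bimodules}. A \emph{null-bordism} of a bimodule is a $2$-simplex having that bimodule as its long edge and no objects at its middle vertex. These are the notions of \cite[\S1.2]{AB}. The simplices of \cite[\S4]{AB} also record further stabilizations of the moduli spaces belonging to their faces, which we have no need to keep.

\subsection{The role of independence}

The following example applies to either version of the simplices.

\begin{example}\label{ex:dependent}
Take a flow category of compact framed manifolds with objects $q_0,\dots,q_4$ and morphisms $x_i\colon q_{i-1}\to q_i$, such as that of a perfect Morse function on $\bR P^4$. Discard the morphisms from $q_0$ to $q_4$. What remains is a pair of composable bimodules between flow categories on $\{q_0\}$, $\{q_1,q_2,q_3\}$, and $\{q_4\}$.

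Stabilize by $\bR$ each morphism space between non-consecutive objects. Let the composite of two unstabilized morphisms lie in the zero section, and let every other composition preserve the $\bR$-coordinate. All the axioms hold except independence. In a $2$-simplex with these two edges, associativity would give
\[
(x_1x_2,t)\cdot(x_3x_4,0)=x_1\cdot(x_2x_3,t)\cdot x_4=(x_1x_2,0)\cdot(x_3x_4,t).
\]
Composition at $q_2$ must be injective, so there is no such simplex.
\end{example}

\section{Filling an open box}\label{sec:fill}

The goal of this section is to prove our one geometric statement.

\begin{prop}\label{prop:fill}
Let $F$ be a facet of a cell $c$. Suppose that its factors are a cell $c^\flat$ and at most one further cell, which has label $0$ and carries a point with any structure. Suppose that the arcs other than $c$ and $F$ have been assigned products of systems as in Definition~\ref{def:flow}(1) and (2), forming an open box.

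Then there are systems for $c^\flat$ and $c$ which complete the box, and which have no new isotropy groups. If the only nonempty term of the box is a point, then $\bX(c^\flat)$ can be taken to be a point.
\end{prop}

We first stabilize the terms of the box until they fit together, and then take a cylinder on their union. The far end of the cylinder is the missing facet.

\subsection{Extension from the boundary}

Data on a union of facets are called smooth if they are smooth on each facet. A \emph{split injection} is a pair of bundle maps $(f,g)$ with $gf=\id$. Call a bundle \emph{ample} if each fibre contains every irreducible representation of the isotropy group. By a finite partition of unity, any bundle embeds near a compact set in a multiple of an ample one.

\begin{lem}\label{lem:extend}
Let $\partial'Y$ be a union of facets of an $S$-orbifold $Y$, and let $Z\subset Y$ be compact. The following hold near $Z$.
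\begin{enumerate}
\item A smooth section over $\partial'Y$ of a smooth bundle on $Y$ extends smoothly.
\item A bundle on $\partial'Y\cup Z$, with a smooth structure over $\partial'Y$, extends to a smooth bundle.
\item Let $U$, $G$, $R$ be smooth bundles, with $R$ ample. A smooth split injection $U\to G$ over $\partial'Y$ extends to a split injection $U\to G\oplus R^m$, for some $m$, whose new components vanish on $\partial'Y$.
\end{enumerate}
The continuous version of (3) holds for a closed subset of a compact orbispace.
\end{lem}

\begin{proof}
(1) In a chart where $\partial'Y=\{t_1\cdots t_l=0\}$, extend $f$ by the sum of the terms $(-1)^{|\xi|+1}f|_{t_\xi=0}$ over nonempty $\xi\subset\{1,\dots,l\}$. Average over the isotropy group and patch.

(2) The isotropy groups act faithfully on $TY$, so a sum of its tensor powers is ample near $Z$. Our bundle therefore embeds in a smooth Euclidean bundle, smoothly over $\partial'Y$. Using (1), choose a smooth self-adjoint endomorphism which equals the projection onto the image over $\partial'Y$, and approximates it over $Z$. The eigenspaces with eigenvalue near $1$ form the desired extension.

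(3) Extend $f$ and $g$ by (1), or by Tietze's theorem in the continuous case. Replacing $g$ by $(gf)^{-1}g$ near $\partial'Y$, we may assume that $a=\id-gf$ vanishes there. Choose a split injection $(f_0,g_0)$ of $U$ into $R^m$, and a function $\chi$ vanishing on $\partial'Y$ and equal to $1$ on the support of $a$. The maps $(f,\chi f_0)$ and $(g,ag_0)$ have composite $gf+a=\id$.
\end{proof}

\subsection{A common obstruction bundle}

The zero loci of the box glue to a compact orbispace $Z=\bigcup Z_\alpha$. Indeed, the embeddings $Y_\beta\to Y_\alpha$ preserve isotropy groups, and effectiveness makes their local lifts compatible. This orbispace is finite-dimensional and has bounded isotropy, so the following result gives an ample bundle $R$ on it.

\begin{thm}[Pardon {\cite[Theorem 1.1]{Par}}]
A separated orbispace with isotropy groups of bounded order, whose coarse space is compact and has finite covering dimension, carries a complex vector bundle whose fibres are nonzero multiples of the regular representations.
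\end{thm}

A \emph{bundle on the box} is a collection of smooth bundles $G_\alpha\to Y_\alpha$, with associative identifications of $G_\alpha$ over $\partial_{\beta\setminus\alpha}Y_\alpha$ with the pullback of $G_\beta$. By Lemma~\ref{lem:extend}(2) and descending induction on $\alpha$, the bundle $R$ extends to a bundle on the box. In the same way, we give the $E_\alpha$ smooth structures which make \eqref{eq:stab} smooth.

\begin{lem}\label{lem:common}
There are a bundle $G=G'\oplus G''$ on the box and split injections $E_\alpha\to G_\alpha$ with the following properties. Over $\partial_{\beta\setminus\alpha}Y_\alpha$, the split injection is pulled back from one over $Y_\beta$ which extends $E_\beta\to G_\beta$. It factors through $G'$ if $F\in\alpha$. Finally, independence holds if we set $E_\emptyset=G$ and $E_{\{F\}}=G'$.
\end{lem}

\begin{proof}
Over $Y_\gamma$, the projections $\Pi_{\alpha\cup\{i\}}$ of $E_\alpha$ commute. Their joint eigenspaces give a decomposition
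\[
E_\alpha|_{Y_\gamma}=\bigoplus_{\xi\subset\gamma\setminus\alpha}M_{\gamma,\xi},
\]
where $\xi$ is the set of indices $i$ with eigenvalue $0$. The summand $M_{\gamma,\xi}$ lies in $E_{\gamma\setminus\xi}$, and does not depend on $\alpha$. Let $U_\gamma$ be the sum of the $M_{\gamma,\xi}$ over all $\xi$ with $\gamma\setminus\xi\in\cA$. For $\beta\subset\gamma$, the restriction of $M_{\beta,\eta}$ to $\partial_{\gamma\setminus\beta}Y_\beta$ is the pullback of $\bigoplus_{\xi\cap\beta=\eta}M_{\gamma,\xi}$. Thus $U_\beta$ restricts to the pullback of a summand of $U_\gamma$.

We construct split injections $U_\beta\to G_\beta$ by descending induction, with $G'$ and $G''$ multiples of $R$. The earlier choices prescribe the injection over $\partial Y_\beta$, and Lemma~\ref{lem:extend}(3) extends it after enlarging $G$. We treat the sets $\beta\ni F$ first. For these, we send the summands $M_{\beta,\eta}$ with $F\notin\eta$ to $G'$, and separately send the others to $G''$. This division is preserved by restriction. We then treat the remaining sets with no such constraint.

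Over $Y_\gamma$, the bundle $G$ is now the sum of the $M_{\gamma,\xi}$ and a complement. For $\alpha\in\cA$, the projection $\Pi_\alpha$ keeps exactly the $M_{\gamma,\xi}$ with $\xi\cap\alpha=\emptyset$. If $F\in\gamma$, the projection onto $G'$ keeps exactly those with $F\notin\xi$, and preserves the complement. This proves independence.
\end{proof}

Stabilize each $\bY_\alpha$ by the kernel of $G_\alpha\to E_\alpha$. The resulting orbifolds $H_\alpha$ satisfy $\partial_{\beta\setminus\alpha}H_\alpha=H_\beta$. Choosing representatives of the germs, we glue them to a space $H$, with a bundle $G$ and a section $s$ whose zero locus is $Z$. Let $\partial_FH$ be the union of the $H_\alpha$ with $F\in\alpha$. Stabilizing these terms only as far as $G'$ gives a similar space $H'$, and
\begin{equation}\label{eq:rim}
\partial_FH=H'\langle C\rangle,\qquad\text{where } C=G''.
\end{equation}

\subsection{The cylinder}

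Let $\Cyl(H)$ be obtained from $H\times[0,1]$ by collapsing the interval over each point of $\partial_FH$.

\begin{lem}\label{lem:cyl}
After shrinking $H$ around any given compact set, $\Cyl(H)$ has the structure of an $S$-orbifold. Its facets are $H_{\{i\}}\times\{0\}$, with the given smooth structure, for $i\ne F$, and $H\times\{1\}$ for $i=F$.
\end{lem}

\begin{proof}
Cut $H$ along a level of a bump function which is regular on all strata. This makes $H$ compact, at the cost of an extra facet. We keep all vector fields tangent to that facet, and delete it at the end.

For each $i\in S$, choose a vector field $v_i$ near $\partial_iH_\alpha$, in every $H_\alpha$ with $i\notin\alpha$, which points inwards along that facet, is tangent to the others, and is compatible with restriction. These exist by Lemma~\ref{lem:extend}(1) and descending induction. We make them commute one at a time. Suppose that $v_1,\dots,v_{m-1}$ commute, and let $t_j$ be the flow time of $v_j$ from its facet. For $j=1,\dots,m-1$ in turn, replace $v_m$ by
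\[
\chi(t_j)\,\bar v_m+(1-\chi(t_j))\,v_m .
\]
Here $\chi$ is a cutoff equal to $1$ near $0$, and $\bar v_m$ is the $v_j$-invariant extension of $v_m|_{t_j=0}$. On $H_{\{j\}}$ we make no change. The new field commutes with $v_j$ near the $j$-th facet. The commutation relations already arranged persist, because the earlier flows preserve $t_j$ and $v_j$.

After rescaling the fields, we have commuting collars of length greater than $1$. Truncate their coordinates to functions $t_i\colon H\to[0,1]$, with $t_i=0$ on $H_{\{i\}}$. Thus $\min_{i\ne F}t_i=0$ everywhere. On $H\times[0,1)$, with second coordinate $u$, put
\[
\tau_i=1-(1-u)(1-t_i)\qquad(i\ne F).
\]
This formula is invertible, with $u=\min\tau_i$. We obtain a homeomorphism
\[
\{t_i<1\}\times[0,1)\longrightarrow H_{\{i\}}\times[0,1),\qquad(x,u)\longmapsto(y,\tau_i),
\]
where $y$ is obtained from $x$ by resetting the collar coordinate $t_i$ to $0$, and $t_j$ to $\tau_j$ for each $j\neq i,F$ with $t_j<1$. The collars identify the overlap of two such charts with $H_{\{i,j\}}\times[0,1)^2$, in the same way for both. Hence the charts make $H\times[0,1)$ an orbifold with corners, with facets $\{\tau_i=0\}=H_{\{i\}}$ and $\{t_F=0\}$.

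Choose a smooth $h\colon[0,1]\to[0,1]$ with $h(0)=0$, with $h=1$ near $1$, and with $h'>0$ wherever $h<1$. Consider the region where
\[
\kappa=h(t_F)-2\prod_{i\neq F}h(\tau_i)
\]
is non-negative. At a zero of $\kappa$ with $t_F>0$, the product lies in $(0,\frac12]$, so all $\tau_i$ are positive and some $\partial\kappa/\partial\tau_i$ is nonzero. At a zero with $t_F=0$, we can use $\kappa$ in place of $t_F$ as a coordinate, and the inequality $t_F\geq0$ follows from $\kappa\geq 0$ and $\tau_i\ge0$. The region is therefore an $S$-orbifold, with $F$-facet $\{\kappa=0\}$. The product vanishes at $u=0$ and increases strictly with $u$ until it reaches $1$. So the height function $2\prod h(\tau_i)/h(t_F)$ identifies the region with $\Cyl(H)$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:fill}}

The cylinder almost fills the box. However, its facet $F$ has obstruction bundle $G$, whereas independence asks that this facet be complementary to $C=G''$. We correct this by adding a second copy of $C$ and rotating one copy into the other. The same device handles the tangential structure.

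\begin{proof}
\emph{The derived orbifolds.} Choose a collar of $\partial_FH$, and trivialize $G'$ and $C$ along it. By \eqref{eq:rim}, the part of $H\langle C\rangle$ over the collar lies in the total space of $C\oplus C$ over $H'\times[0,1]$, and has obstruction bundle $G'\oplus C\oplus C$. For $t\in[0,1]$, let $\rho_t$ rotate $C\oplus C$ through the angle $\frac\pi2t\chi$, both in the total space and in the obstruction bundle. Here $\chi$ is a cutoff in the collar coordinate, equal to $1$ at $\partial_FH$. If the collar is thin, then $\rho_t$ is defined on an invariant neighbourhood $\Omega$ of $Z$. Let $s_t$ be the image under $\rho_t$ of the section of $H\langle C\rangle$. Over $\partial_FH$ that section is tautological in both copies of $C$, so there $s_t$ is independent of $t$.

Apply Lemma~\ref{lem:cyl} around the projection of $\bigcup_t\rho_t(Z)$. Pull $G$ and $C$ back to $\Cyl(H)$, and extend their smooth structures by Lemma~\ref{lem:extend}(2). Let $\bY_\emptyset$ be the open subset $\Cyl(\Omega)$ of the total space of $C$, with obstruction bundle $G\oplus C$ and with section $s_{1-t}$ at height $t$. Its zero locus $Z_\emptyset$ is isomorphic to $\Cyl(Z)$. In particular it is compact, has no new isotropy groups, and deformation retracts to $Z$.

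At height $1$ we find $\bY_F\langle C\rangle$, where $\bY_F=(H\times\{1\},G,s)$. The boundary of $\bY_F$ is a stabilization of the given terms, by \eqref{eq:rim}. At height $0$, the map $\rho_1$ identifies $H\langle C\rangle$ with the remaining facets. On the corners $\rho_1$ is linear, so these identifications are associative. There it carries the first copy of $C$ to the second. In the coordinates of $H\langle C\rangle$, the projection $\Pi_{\{F\}}$ therefore has kernel the original summand $G''$, and independence follows from Lemma~\ref{lem:common}. We set $\bX(c)=\bY_\emptyset$ and $\bX(c^\flat)=\bY_F$. If the box is a single point, we take $G=0$, and $\bY_F$ is a point.

\emph{The structure on $\bX(c)$.} Extend the inward normal vectors to $\bY_F$ and then to $\bY_\emptyset$. This is possible because the conditions on them are convex. The proof of Lemma~\ref{lem:common}, carried out over the zero loci, gives common bundles
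\[
W=W'\oplus W'',\qquad I^-=I'\oplus J
\]
on $Z$ for the $W_\alpha$ and the $I^-_\alpha$. Add to each $I^+_\alpha$ the complement of $I^-_\alpha$ in $I^-$. The results glue to a bundle $I^+$, and the maps $\phi_\alpha\oplus\id$ glue to an isomorphism $\phi$ over $Z$. All these data, and $R$, extend over $Z_\emptyset$ by the deformation retraction.

\emph{The structure on $\bX(c^\flat)$.} Over $\partial Z_F=Z\cap Z_F$, the bundles $W'$, $I'$, and $I^+$ have distinguished summands: those contributed by the point, if there is one, together with the summand $J$ of $I^+$. We include in the contribution to $W'$ the space $V_q^-$ at the break. By Lemma~\ref{lem:extend}(3), these split injections extend over $Z_F$ after adding one multiple of $R$ to each of the three bundles, and the identity to $\phi$. Their complements are our bundles $W$ and $I^\mp$ for $c^\flat$. Let $Q$ and $Q'$ be the resulting source and target in Definition~\ref{def:structure} for $\bX(c^\flat)$.

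The structure of the point is an isomorphism between constant summands. Compose $\phi|_{Z_F}$ with its inverse, on the side on which it enters the product. If there is no point, do nothing. In either case we obtain an isomorphism
\[
\psi\colon Q\oplus D\longrightarrow Q'\oplus D,
\]
where $D$ is the sum of $C$, $J$, $W''$, and a constant bundle. Over $\partial Z_F$, it is the sum of $\id_D$ and the structure prescribed on the boundary of $c^\flat$.

Add a copy $D'$ of $D$ to $W'$ over all of $Z_\emptyset$, and add the identity to $\phi$. Conjugate $\psi\oplus\id_{D'}$ by the rotations of $D\oplus D'$ through angles from $0$ to $\pi/2$. This homotopy is constant over $\partial Z_F$. It ends at the sum of $\id_D$ and an isomorphism $Q\oplus D'\to Q'\oplus D'$, which we take as the structure on $\bX(c^\flat)$.

Finally, extend the corresponding homotopy of $\phi$ over $Z_\emptyset$, keeping it constant on $Z$. To do so, write it as a product of paths of automorphisms close to the identity, and apply Tietze's theorem to each. The new $\phi$ has the required restriction to every facet. The projections $\Pi_{\{F\}}$ of $W$ and $I^\pm$ have kernels $W''$ and $J$, so independence holds as in Lemma~\ref{lem:common}.
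\end{proof}

\section{Extending flow diagrams}\label{sec:elim}

In this section we turn Proposition~\ref{prop:fill} into a combinatorial criterion for extending flow diagrams. Fix a subcomplex $L\subset K$, objects at all vertices of $K$, and a flow diagram on $L$. Cells of $L$ are \emph{old}, and the other cells are \emph{new}.

\subsection{Pivots and paths}

A set of \emph{pivots} is a set of cells of label $0$, each joining distinct vertices and carrying a structured point. We require that no two share an object, and that none is a facet of any cell. Pivots may be old or new.

Identify the two objects of each pivot. The \emph{shape} of a cell $(\sigma;p,r;\lambda)$ is the triple $([p],[r],\lambda)$. A \emph{step} is the shape of a nonempty old cell which is not a pivot. A \emph{path} is a nonempty composable sequence of steps, and its shape consists of its endpoints and its total label. We say that the steps are \emph{controlled} if the energies of paths are bounded below, and only finitely many paths have a given source and energy below a given bound. In that case no closed path has energy zero.

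\begin{lem}\label{lem:control}
\leavevmode
\begin{enumerate}
\item The steps of a single flow category are controlled.
\item Divide the vertices into consecutive blocks, with each pivot inside a block. If the steps inside each block are controlled, then all the steps are.
\item If a set of steps is controlled, so is the set of shapes of its paths.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Energies are non-negative. A path with given source and bounded energy is a nonempty arc of one of finitely many cells, and each cell has finitely many nonempty arcs by compactness.

(2) A path consists of boundedly many pieces, each a path inside a block or a single step to a later block. The energy of each piece is bounded below, and hence is also bounded above when the total is. There are then finitely many choices for each piece in turn.

(3) A path of such shapes refines to a path of steps, and a path can be subdivided in only finitely many ways.
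\end{proof}

\subsection{Elimination}

A new cell is \emph{active} if it has the shape of a path. A facet is \emph{linear} if exactly one of its factors is not a pivot. Such a facet omits a vertex or splits off a pivot, and we say that it \emph{leads to} its remaining factor. This factor has the same shape as the original cell.

\begin{prop}\label{prop:elim}
Suppose that the steps are controlled, and that their labels lie in $\Gamma$ if $K$ has a vertex outside $L$. Suppose that the active cells are partitioned into pairs $(c,c^\flat)$, each with a rank in $\mathbb N$, so that
\begin{enumerate}
\item some linear facet $F$ of $c$ leads to $c^\flat$, and
\item every other linear facet of $c$ leads to an old cell or to a cell of lower rank.
\end{enumerate}
Then the flow diagram extends to $K$, with the given pivots, so that every other nonempty new cell is active.
\end{prop}

\begin{proof}
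Call a cell \emph{live} if it is a pivot, a nonempty old cell, or active. Declare all other new cells to be empty. Only \emph{live arcs}, meaning those whose factors are all live, can then be nonempty.

An arc of positive codimension cannot consist of pivots alone. If it is live, replacing its non-pivot factors by paths gives a path with the shape of the whole cell. So a new cell which is not active has no live arcs of positive codimension, and our assignments to such cells are consistent. This includes the new pivots, since there are no closed paths of energy zero. By control, an active cell has finitely many live arcs. None of them has a repeated facet, since the factors between the two breaks would give a closed path of energy zero.

Let the \emph{length} of an active cell be the largest number of steps in a path of its shape. We construct the pairs by induction on length, and then on rank. Consider a live facet of $c$ other than $F$. If it is linear, its factors have been constructed, by (2). Otherwise it has two non-pivot factors, each of which is old or has smaller length. Every live arc other than $c$ and $F$ lies in one of these facets, by the previous paragraph. The systems already constructed thus form an open box, and Proposition~\ref{prop:fill} supplies $c$ and $c^\flat$.

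Each shape belongs to finitely many cells, so control gives Definition~\ref{def:flow}(4). The assumption on labels gives Definition~\ref{def:flow}(3).
\end{proof}

The two cells of a pair have the same label, which we omit from now on.

\begin{cor}\label{cor:inner}
Every inner horn $\Lambda^n_k\to\Flow$ has a filler.
\end{cor}

\begin{proof}
Use no pivots. The steps are controlled by Lemma~\ref{lem:control}. Pair $([n];p,r)$ with $([n]\setminus k;p,r)$. Omitting any other vertex leads to an old cell.
\end{proof}

\section{Cones and units}\label{sec:units}

The purpose of this section is to show that $\Flow$ underlies a quasicategory. Units will come from the cones on the maps out of the empty flow category, so we begin with cones.

\subsection{Cone squares}

Let $T$ be the complex with edges $ab$ and $az$. The join $T\star\{d\}$ is a square, made of the triangles $abd$ and $azd$.

\begin{defin}
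A \emph{cone square} is a flow diagram on $T\star\{d\}$ such that
\begin{enumerate}
\item $\cP_z=\emptyset$ and $\cP_d=\{x'\mid x\in\cP_a\}\sqcup\{y'\mid y\in\cP_b\}$,
\item the cells $(abd;x,x';0)$ and $(bd;y,y';0)$ carry points, and
\item with these cells as pivots, the steps of the square are controlled.
\end{enumerate}
\end{defin}

\begin{lem}\label{lem:cone}
\leavevmode
\begin{enumerate}
\item Every edge with labels in $\Gamma$ is the edge $ab$ of a cone square.
\item Let $\Delta$ be a simplex of positive dimension with first vertex $d$. A flow diagram on $T\star\partial\Delta$ which restricts to a cone square on $T\star\{d\}$ extends to $T\star\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat (1) as the case $\Delta=\{d\}$ of the extension problem in (2), with the pivots being new. In that case set
\[
V_{y'}=V_y,\qquad V_{x'}=(V_x^+\oplus\bR,V_x^-).
\]
The two spaces in the type of each pivot then have equal dimension, and any isomorphism between them is a structure on the point. In both cases the steps are controlled, by Lemma~\ref{lem:control}.

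The new cells are those whose simplex contains $\Delta$. None of them starts at $z$, so the following list pairs them all, apart from the new pivots and the cells listed with them, which are not active.
\[
\begin{array}{c|c|l|c}
c&c^\flat&\text{the facet }F&\text{rank}\\ \hline
(az\Delta;x,r)&(a\Delta;x,r)&\text{omits }z&0\\
(b\Delta;y,r)&(\Delta;y',r)&\text{splits off }(bd;y,y')&1\\
(ab\Delta;x,r)&(\Delta;x',r)&\text{splits off }(abd;x,x')&1
\end{array}
\]
We check the other linear facets of $c$. Omitting $b$ leads to a cell of rank $0$. Omitting a vertex of $\Delta$ leads to an old cell. A pivot can be split off at the final end only if $\Delta=\{d\}$, and this leads to a cell of $T$, which is old. So Proposition~\ref{prop:elim} applies. In case (1), the steps of the resulting square are controlled by Lemma~\ref{lem:control}(3).
\end{proof}

\begin{rem}\label{rem:mirror}
There is a mirror notion of cone square, in which the objects at $a$ are copies of those at $b$ and $d$, and the pivots lie in $ab$ and $abd$. Our statements about cone squares all have mirror versions, proved by reading the lists of pairs backwards. In the mirror of (1), we add $\bR$ to $V^-$ for the objects copied from $d$. Although properness is not symmetric in source and target, it enters only through Lemma~\ref{lem:control} and Proposition~\ref{prop:elim}, which apply as stated to both versions.
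\end{rem}

\subsection{Units}

An edge of a semisimplicial set is an \emph{equivalence} if, for all $n\geq2$, every horn $\Lambda^n_0$ having it as first edge, and every horn $\Lambda^n_n$ having it as last edge, can be filled. It is \emph{idempotent} if it forms all three faces of some $2$-simplex.

\begin{thm}[Steimle {\cite[Theorem 1.2]{Ste}}]\label{thm:steimle}
A semisimplicial set which has fillers for all inner horns, and an idempotent equivalence at every vertex, underlies a quasicategory.
\end{thm}

Call an edge of $\Flow$ \emph{triangular} if there is a bijection $p\mapsto p'$ between its two sets of objects such that the cells $(01;p,p';0)$ carry points, and the steps are controlled when these cells are the pivots. This is the same as a cone square with $\cP_a=\emptyset$, and also the same as a mirror cone square with $\cP_d=\emptyset$. Since $\{b\}\star\partial\Delta^{n-1}=\Lambda^n_0$, Lemma~\ref{lem:cone}(2) and its mirror show that triangular edges are equivalences.

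\begin{prop}\label{prop:quasi}
The semisimplicial set $\Flow$ underlies a quasicategory.
\end{prop}

\begin{proof}
Let $\bX$ be a flow category. Lemma~\ref{lem:cone}(1), applied to the edge $\emptyset\to\bX$, gives a triangular edge $\bU\colon\bX\to\bX'$. Fill the horn $\Lambda^2_2$ whose edges $02$ and $12$ are both $\bU$, using the pivots of the edge $12$ only. We obtain a $2$-simplex $\theta$, whose edge $01$ is a bimodule $\bD\colon\bX\to\bX$.

We claim that $\bD$ can be taken to be triangular. Identify all three sets of objects. Every step of the horn then becomes a step of $\bU$, except for the points $(02;p,p';0)$. Consider a path from vertex $0$ to vertex $1$ or $2$. Either it consists of one of these points alone, or it has the shape of a path of steps of $\bU$. In the second case its shape is not $(p,p,0)$. Hence the open box for $(012;p,p';0)$ is a single point, and Proposition~\ref{prop:fill} makes $(01;p,p;0)$ a point. All other nonempty cells of $\bD$ have the shapes of paths of steps of $\bU$. They are controlled by Lemma~\ref{lem:control}(3), which proves the claim.

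Three copies of $\theta$, placed on the faces $013$, $023$, and $123$, form a horn $\Lambda^3_3$ with last edge $\bU$. The remaining face of a filler has all three edges equal to $\bD$. So $\bD$ is an idempotent equivalence, and we conclude by Corollary~\ref{cor:inner} and Theorem~\ref{thm:steimle}.
\end{proof}

\section{Stability}\label{sec:stable}

It remains to show that the quasicategory of Proposition~\ref{prop:quasi} is stable. By definition \cite[1.1.1.9]{HA}, this means that it has a zero object, that every morphism has a fibre and a cofibre, and that fibre sequences and cofibre sequences coincide.

We need one more list of pairs. Let $T'$ be the complex with edges $bd$ and $zd$, so that our square is also $\{a\}\star T'$.

\begin{lem}\label{lem:pullback}
Let $\Delta$ be a simplex of positive dimension with last vertex $a$. A flow diagram on $\partial\Delta\star T'$ which restricts to a cone square on $\{a\}\star T'$ extends to $\Delta\star T'$.
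\end{lem}

\begin{proof}
The steps are controlled by Lemma~\ref{lem:control}. The new cells are those whose simplex contains $\Delta$, and none of them ends at $z$. We pair them as follows.
\[
\begin{array}{c|c|l|c}
c&c^\flat&\text{the facet }F&\text{rank}\\ \hline
(\Delta zd;p,r)&(\Delta d;p,r)&\text{omits }z&0\\
(\Delta bd;p,y')&(\Delta b;p,y)&\text{splits off }(bd;y,y')&1\\
(\Delta bd;p,x')&(\Delta;p,x)&\text{splits off }(abd;x,x')&1
\end{array}
\]
Any other linear facet of $c$ either omits $b$ and leads to a cell of rank $0$, or omits a vertex of $\Delta$ and leads to an old cell. So Proposition~\ref{prop:elim} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that a vertex of a quasicategory is initial if and only if every map from $\partial\Delta^n$, $n\ge1$, which starts at that vertex extends to $\Delta^n$. A colimit is an initial object among cocones \cite[\S\S1.2.12--1.2.13]{HTT}. A simplicial map from an ordered simplicial complex to $\Flow$ is just a flow diagram, so these criteria and their duals do not involve the choice of degeneracies.

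If the first or last vertex of $\Delta^n$ has no objects, then $\partial\Delta^n\subset\Delta^n$ has no new cells. So the empty flow category is a zero object. Lemma~\ref{lem:cone}(2) says that cone squares are pushouts, and Lemma~\ref{lem:pullback} says that they are pullbacks. By Lemma~\ref{lem:cone}(1), every edge with labels in $\Gamma$ therefore begins a cofibre sequence which is also a fibre sequence.

We reduce the general case to this one by relabelling. Fix a vertex $a$ and an invertible element $\gamma\in\widehat\Gamma$. Add $\gamma$ to the labels of cells running from $a$ to another vertex, and subtract it from the labels of cells running from another vertex to $a$. This operation is a bijection on flow diagrams which commutes with restriction, so it preserves the two extension properties of a square. The energies of an edge $ab$ are bounded below, so by our assumption on $\Gamma$, a suitable $\gamma$ moves all its labels into $\Gamma$. Construct a cone square on the relabelled edge, and undo the relabelling.

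Thus every morphism begins a cofibre sequence which is also a fibre sequence. By Remark~\ref{rem:mirror}, every morphism also ends a fibre sequence which is a cofibre sequence. Fibres and cofibres are unique up to equivalence, so the two kinds of sequence coincide, and $\Flow$ is stable.

Finally, an edge is null-homotopic exactly when it is the long edge of a $2$-simplex whose middle vertex is the empty flow category. Such a simplex is a null-bordism.
\end{proof}

\end{document}
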